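\documentclass[11pt]{article}
\title{A short proof of Krivelevich's theorem\\ on spanning trees in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\whp}{{\bf whp}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof that the random graph $G(n,p)$
contains a given $n$-vertex tree of maximum degree $\Delta$ with
probability at least $1-2ne^{-np/(32\Delta)}$. This implies
Krivelevich's embedding theorem, with its original constant. The proof
consists of two elementary estimates and an application of Jensen's
inequality.
\end{abstract}

\section{Introduction}
This note is about the edge probability needed for the binomial random
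graph $G(n,p)$ to contain a prescribed tree $T$ on all of its $n$
vertices.

The difficulty of the problem lies in using every vertex. Alon,
Krivelevich and Sudakov \cite{AlKS} showed that a large constant average
degree suffices for bounded degree trees that leave out a constant
proportion of the vertices. For spanning trees of arbitrary shape and
maximum degree, Krivelevich \cite{K} obtained the following result.

\begin{theorem}[Krivelevich]\label{th1}
Fix $0<\epsilon<1$. Suppose that $T$ is an $n$-vertex tree with maximum
degree $\Delta=\Delta(n)$, and that
$$
np\ge \frac{40}{\epsilon}\Delta\ln n+n^{\epsilon}\,.
$$
Then $G(n,p)$ contains a copy of $T$ \whp\footnote{With high
probability, that is, with probability tending to 1 as
$n\rightarrow\infty$.}.
\end{theorem}

He also showed that the order of magnitude $\Delta\ln n$ cannot be
lowered when $n^{\epsilon}\le\Delta\le n/\ln n$. His proof of Theorem
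\ref{th1} treats separately trees with many leaves and trees with many
bare paths. The second case rests on a partite variant of the theorem of
Johansson, Kahn and Vu \cite{JKV} on factors in random graphs.

A shorter route was found by Frankston, Kahn, Narayanan and Park
\cite[Section 7]{FKNP}. A random set $A$ is called {\em $q$-spread} if
$\Pr[S\subseteq A]\le q^{|S|}$ for every set $S$. They observed that a
random copy of $T$ is $O(\Delta/n)$-spread, and deduced that
$np\ge C\Delta\ln n$ suffices for some absolute constant $C$. Here the
work is done by their general threshold theorem, now known as the spread
lemma, which builds on the method of Alweiss, Lovett, Wu and Zhang
\cite{ALWZ}. The spread lemma has also been proved by coding \cite{R1},
by entropy \cite{Tao} and by the second moment method \cite{MNSZ}. The
simplest proofs we know of use the minimum fragments of Park and Pham
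\cite{PP}; see Tran and Vu \cite{TV} and Rao \cite{R2}. These proofs
expose the random set in rounds. In each round they set a size cutoff,
discard the fragments exceeding it, and keep track of the accumulated
loss. A further argument then brings the success probability close to 1
(see \cite{Bell}, \cite{R2}).

We give a direct proof of Theorem \ref{th1} in which there are no
cutoffs, nothing is discarded, and no amplification is needed. It yields
the following explicit bound.

\begin{theorem}\label{th2}
For every tree $T$ with $n\ge 2$ vertices and maximum degree $\Delta$,
and every $0\le p\le 1$,
$$
\Pr[G(n,p)\mbox{ contains no copy of }T]\le 2n\,e^{-np/(32\Delta)}\,.
$$
\end{theorem}

Up to the values of the constants, this statement already follows from
\cite{FKNP} and \cite{Bell}; the point of this note is the proof. Its
plan is to let the random graph borrow the edges it lacks from an
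independent random copy of $T$, and to follow the number of edges
borrowed.

\begin{defin}
Let $H\subseteq K_n$, and let $A$ be a copy of $T$ in $K_n$. The
{\em debt} $d(H,A)$ is the least number of edges outside $H$ in a copy of
$T$ contained in $H\cup A$.
\end{defin}

The empty graph has debt $n-1$, and $H$ has debt zero exactly when it
contains a copy of $T$. We first check that a random copy of $T$ is
spread (Lemma \ref{le1}). We then show that adding random edges with
probability $22\Delta/n$ at least halves the expected debt (Lemma
\ref{le2}). Markov's inequality finishes the proof.

Several ingredients come from earlier work. Lemma \ref{le1} is, apart
from its constant, in \cite{FKNP}. The debt is the size of a minimum
fragment. Rao \cite{R1} proved that its expectation contracts, by a
two-case encoding combined with the inequalities of Kraft and Jensen.
The idea of recovering a fragment from its union with the random set is
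due to Park and Pham \cite{PP}, and choosing the first available set in a
fixed list is a device used in \cite{FKNP}, \cite{R1} and \cite{R2}. Our
contribution is the proof of Lemma \ref{le2}. There the first available
copy of $T$ itself supplies the new fragment, and the resulting
exponential moment bound (\ref{moment}) handles all fragment sizes at
once, with no error term.

Throughout, subgraphs of the complete graph $K_n$ on $[n]$ are identified
with their edge sets. Section 2 contains the complete proof and uses none
of the results quoted above. Section 3 comments on its scope.

\section{Proofs}
Fix a tree $T$ with $n\ge 2$ vertices and maximum degree $\Delta$. Let
$\pi:[n]\rightarrow V(T)$ be a uniformly random bijection, and let
$A=\{uv:\pi(u)\pi(v)\in E(T)\}$ be the corresponding copy of $T$. Set
$$
r=\frac{22\Delta}{n}\,.
$$

\begin{lemma}\label{le1}
Every $S\subseteq K_n$ satisfies $\Pr[S\subseteq A]\le (r/4)^{|S|}$.
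\end{lemma}

\Proof We may assume that $S$ is a forest with $s\ge 1$ edges. Ignore
isolated vertices and choose a root in each component. There are
$c\le n/2$ roots and exactly $s$ other vertices. Put $m=n-c\ge n/2$.

Expose $\pi$ on the roots, and then on the other $s$ vertices, each after
its parent. The image of the $i$th of these $s$ vertices is uniform among
$m-i+1$ unused vertices of $T$, at most $\Delta$ of which are adjacent to
the image of its parent. Since
$m(m-1)\cdots(m-s+1)=\binom{m}{s}s!\ge(m/s)^s(s/e)^s$, we get
$$
\Pr[S\subseteq A]\le\frac{\Delta^s}{m(m-1)\cdots(m-s+1)}
\le\left(\frac{e\Delta}{m}\right)^s
\le\left(\frac{2e\Delta}{n}\right)^s\le\left(\frac{r}{4}\right)^s\,,
$$
where the last step uses $8e<22$. \hfill$\Box$

\begin{lemma}\label{le2}
Assume that $r\le 1$, and let $W\sim G(n,r)$ be independent of $A$. Then
for every fixed graph $H\subseteq K_n$,
$$
\E\,d(H\cup W,A)\le\frac12\,\E\,d(H,A)\,.
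$$
\end{lemma}

\Proof List the copies of $T$ in $K_n$ as $T_1,\ldots,T_N$, so that the
sets $M_j=T_j\setminus H$ satisfy $|M_1|\le\cdots\le|M_N|$. For a graph
$Z$, let $f(Z)$ be the least $j$ with $M_j\subseteq Z$, or $\infty$ if
there is no such $j$. Put $J=f(W\cup A)$, which is finite because $A$ is
on the list. Thus $T_J$ has the fewest edges outside $H$ among all copies
of $T$ in $H\cup W\cup A$. By the definition of the debt,
\begin{equation}\label{debt}
d(H\cup W,A)\le|M_J\setminus W|\qquad\mbox{and}\qquad |M_J|\le d(H,A)\,.
\end{equation}

Fix $j\le N$ and $S\subseteq M_j$, and suppose that $J=j$ and
$M_j\setminus W=S$. Then $S\subseteq A$. Also
$M_j\subseteq W\cup S\subseteq W\cup A$, which forces $f(W\cup S)=j$. The
events $S\subseteq A$ and $f(W\cup S)=j$ are independent. Moreover,
$W\cup S$ is distributed as $W$ conditioned on the event $S\subseteq W$,
whose probability is $r^{|S|}$. Hence, by Lemma \ref{le1},
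$$
\Pr[J=j,\ M_j\setminus W=S]
\le\left(\frac{r}{4}\right)^{|S|}\Pr[f(W)=j\mid S\subseteq W]
\le 4^{-|S|}\Pr[f(W)=j]\,.
$$
Multiply by $4^{|S|}2^{-|M_j|}$, sum over the $2^{|M_j|}$ subsets $S$ of
$M_j$, and then sum over $j$. This gives
\begin{equation}\label{moment}
\E\left[2^{\,2|M_J\setminus W|-|M_J|}\right]
\le\sum_{j=1}^N\Pr[f(W)=j]\le 1\,.
\end{equation}
By Jensen's inequality, $2\,\E|M_J\setminus W|-\E|M_J|\le 0$. Together
with (\ref{debt}), this proves the lemma. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{th2}.} Let $k=\lfloor p/r\rfloor$,
and note that $r\le 1$ unless $k=0$. Let $W_1,\ldots,W_k\sim G(n,r)$ be
independent of each other and of $A$. Put $H_0=\emptyset$ and
$H_i=H_{i-1}\cup W_i$. Since $H_{i-1}$ is independent of the pair
$(W_i,A)$, we can apply Lemma \ref{le2} conditionally on $H_{i-1}$ and
average, obtaining $\E\,d(H_i,A)\le\frac12\,\E\,d(H_{i-1},A)$. As
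$d(H_0,A)=n-1$, Markov's inequality gives
$$
\Pr[H_k\mbox{ contains no copy of }T]=\Pr[d(H_k,A)\ge 1]\le n\,2^{-k}
\le 2n\,2^{-np/(22\Delta)}\,.
$$
The graph $H_k$ is a binomial random graph with edge probability
$1-(1-r)^k\le kr\le p$, so by monotonicity the same bound holds for
$G(n,p)$. The theorem follows, since $22/\ln 2<32$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{th1}.} As $\epsilon<1$, the
assumption implies $np\ge 40\Delta\ln n$. By Theorem \ref{th2}, the
probability that $G(n,p)$ has no copy of $T$ is at most
$2n^{1-40/32}=2n^{-1/4}=o(1)$. \hfill$\Box$

\section{Concluding remarks}
The proof of Lemma \ref{le2} uses nothing about trees beyond Lemma
\ref{le1}. With $r=4q$, the same argument therefore proves the spread
lemma in the following form. If $A$ is a $q$-spread random subset of a
finite set $X$, always of size at most $\ell$, then a binomial random
subset of $X$ of density $p$ contains a member of the support of $A$ with
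probability at least $1-\ell\,2^{-\lfloor p/(4q)\rfloor}$. The argument
does need a spread distribution to average over, whereas the theorems of
\cite{PP} and \cite{TV} hold under a weaker covering hypothesis.

The term $n^{\epsilon}$ in Theorem \ref{th1} was never used. In
particular, Theorem \ref{th2} embeds any given spanning tree of bounded
degree at $p=O(\ln n/n)$, a result first proved by Montgomery \cite{M}.
His theorem is stronger in that it finds all such trees simultaneously.
Our bound on the failure probability is too weak for a union bound over
all of them.

The linear dependence on $\Delta$ is optimal for polynomially large
degrees, but not for small ones. Cohen Antonir, Lichev and Zhukovskii
\cite{CLZ} recently proved that $p=C\ln n/n$, with one absolute constant
$C$, suffices for every fixed $\Delta$. We do not know whether, for a
single tree, this can also be shown by an argument as short as the one
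above.

\end{document}
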